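\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf
The generalized Pillai equation $\pm r a^x \pm s b^y = c$:\\
a short self-contained proof
}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Fix integers $a,b\ge 2$ and $c,r,s\ge 1$ with $\gcd(ra,sb)=1$, and let $N$ count the solutions of $(-1)^u r a^x+(-1)^v s b^y=c$ with $x,y\ge 1$ and $u,v\in\{0,1\}$. Scott and Styer proved that $N\ge 3$ forces $\max(a,b,r,s,x,y)<8\cdot 10^{14}$ in every solution. We give a short proof of their theorem, with the smaller bound $2^{45}<4\cdot 10^{13}$. The tools are the binomial theorem, the pigeonhole principle and a Vandermonde determinant. No estimate for linear forms in logarithms is quoted, and no computer is used.
\end{abstract}

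\bigskip

\section{Introduction}

Fix integers $a,b\ge 2$ and $c,r,s\ge 1$. Our subject is the generalized Pillai equation
$$ (-1)^u r a^x + (-1)^v s b^y = c, \eqno{(P)}$$
whose unknowns are the positive integers $x,y$ and the sign exponents $u,v\in\{0,1\}$. We write $N$ for the number of its solutions.

For $rs=1$, Bennett~\cite{Be} proved that at most two solutions have $(u,v)=(0,1)$, and Scott and Styer~\cite{SS1} obtained $N\le 2$ outside an explicit list of exceptions. For general $r$ and $s$, the solutions with $(u,v)=(0,1)$ were counted, under various further hypotheses, by Shorey~\cite{Sh}, Le~\cite{Le}, and He and Togb\'e~\cite{HT}. With all signs allowed, the main theorem of Scott and Styer's paper \cite{SS2} is the following.

\medskip
{\bf Theorem S \cite[Theorem 1]{SS2}.}
If $\gcd(ra,sb)=1$ and $N\ge 3$, then every solution of (P) satisfies $\max(a,b,r,s,x,y)<8\cdot 10^{14}$. Thus $N\le 2$ outside a finite, effectively computable set of cases.
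\medskip

The later papers \cite{SS3} and \cite{SS4} admit zero exponents and determine the cases with four or more solutions. We know of no proof of Theorem~S other than the original one. That proof combines five preparatory lemmas with three substantial outside results: Matveev's bound \cite{Ma} for linear forms in three logarithms, the solution in \cite{SS1} of the case $rs=1$, and a theorem of Scott~\cite{Sc}, which is needed when two solutions have the same $x$.

Here we prove Theorem~S, with a smaller constant, using none of these results (Theorem~1 in Section~2). The other results of \cite{SS2} are not considered. There are two steps. Given three solutions with largest exponent $Z$, Lemma~1 bounds $a$, $b$, $c$, $r$, $s$ by fixed powers of $Z$. Then, supposing that $Z=x$, we read (P) as the congruence $\pm sb^y\equiv c \pmod{a^Z}$. This involves only the two numbers $b$ and $c/s$, whereas the real linear form in \cite{SS2} involves $a$, $b$ and $r/s$. Since the modulus is exponentially large compared with all the data, a very crude estimate bounds $Z$, and Lemma~2 proves one from scratch. It has no hypothesis of multiplicative independence, so $rs=1$ needs no separate treatment.

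The ideas behind both lemmas are older. Lemma~1 is a streamlined form of the gap principle in \cite[Lemmas 1, 4 and 5]{SS2}, which has antecedents in \cite{Le}, \cite{Be} and \cite{SS1}. One congruence in its proof takes the place of Scott's theorem. Lemma~2 is a weak estimate of the kind proved in sharp form by Bugeaud and Laurent~\cite{BL} and by Bugeaud~\cite{Bu}. Its proof is a stripped-down version of Schneider's auxiliary polynomial method (compare \cite{MW}), and the determinant in its last step comes from Nesterenko's zero lemma in \cite{LMN}.

\section{$\gcd(ra,sb)=1$, positive exponents, arbitrary signs}

\begin{Theorem}
Suppose that $a,b\ge 2$ and $c,r,s\ge 1$ are integers with $\gcd(ra,sb)=1$, and that {\rm (P)} has at least three solutions with $x,y\ge 1$. Then each of these solutions satisfies
$$\max(a,b,r,s,x,y)<2^{45}<4\cdot 10^{13}.$$
In particular, $N\le 2$ for all but finitely many such $(a,b,c,r,s)$, and the exceptions can be listed by a finite search.
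\end{Theorem}

We identify a solution with its pair of terms $U=(-1)^u ra^x$ and $V=(-1)^v sb^y$. Since $U+V=c$, distinct solutions have distinct $U$ and distinct $V$. Note that (P) is symmetric in $(r,a,x,u)$ and $(s,b,y,v)$.

Write $\nu_p$ for the $p$-adic valuation. We recall the familiar rule for lifting exponents: if $\theta\ne 1$ is rational and $\nu_p(\theta-1)\ge 1$ (or $\ge 2$ when $p=2$), then
$$\nu_p(\theta^l-1)=\nu_p(\theta-1)+\nu_p(l)\qquad (l\ge 1). \eqno{(1)}$$
For prime $l$ this is seen by expanding $(1+(\theta-1))^l$, and the general case follows by induction.

\begin{Lemma}
Under the hypotheses of Theorem 1, take any three solutions $(U_i,V_i)$, with exponents $(x_i,y_i)$, and let $Z$ be the largest of the six exponents. Then
$$\max(a,b,r,s)\le 2Z,\qquad c\le 6Z^3.$$
Moreover, there are $g,h\ge 1$ with $b^g\equiv\pm1 \pmod a$, $a^h\equiv\pm 1\pmod b$ and $\max(b^g,a^h)\le 2Z^2$.
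\end{Lemma}

\begin{proof}
At most two solutions have the same $x$, so $Z\ge 2$. Let $R\le RA$ be the two smallest of the $|U_i|$, and let $S\le SB$ be the two smallest of the $|V_i|$, counted with multiplicity. Thus $A$ is a power of $a$ and $B$ is a power of $b$, possibly equal to $1$. Number the solutions so that $|U_1|=R$ and $|U_2|=RA$. Then
$$V_2-V_1=U_1-U_2=\pm R(A\pm1)\ne 0. \eqno{(2)}$$
The left side is divisible by $S$, which is prime to $R$. By this and the symmetric argument, for suitable signs,
$$S\mid A\pm 1\ne 0,\qquad R\mid B\pm1\ne 0. \eqno{(3)}$$

{\it Claim. If $D$ is a power of $a$, $l\ge 1$, and $b^l\equiv\pm1\pmod{RD}$, then $D\le l$ when $a$ is odd, and $D\le (b+1)l$ when $a$ is even.}

Put $\theta=V_2/V_1=\pm b^{y_2-y_1}$. If $p$ is an odd prime dividing $a$, then $\nu_p(\theta-1)=\nu_p(R)$ by (2), so (1) gives
$$\nu_p(RD)\le \nu_p(\theta^{2l}-1)=\nu_p(R)+\nu_p(l).$$
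Hence the odd part of $D$ divides $l$. If $a$ is even, (1) also gives
$$\nu_2(D)+1\le\nu_2(RD)\le \nu_2(b^{2l}-1)=\nu_2(b^2-1)+\nu_2(l).$$
One of $b-1$, $b+1$ is twice an odd number, so $D$ divides $(b+1)l$ or $(b-1)l$. This proves the claim.

Suppose $A>1$. We have $V_3\equiv c\equiv V_2\pmod{RA}$. Also $y_3\ne y_2$, since otherwise $V_3=-V_2$ and $RA\mid 2$, whereas $RA\ge a^2$. So the claim applies with $D=A$ and $l=|y_3-y_2|$. It gives $A\le Z$ for odd $a$ and $A\le(b+1)Z$ for even $a$. These bounds are trivial when $A=1$, and the symmetric bounds hold for $B$.

One of $a$, $b$ is odd, and by symmetry we may suppose that $a$ is. Using (3), we get
$$A\le Z,\qquad S\le Z+1,\qquad B\le (a+1)Z,\qquad R\le (a+1)Z+1. \eqno{(4)}$$

Next we show that $a<2Z$. If $A>1$, then $a\le A\le Z$. If $A=1$, then $S=2$ by (3), $\{V_1,V_2\}=\{c-R,c+R\}$, and $aR\mid U_3$. As $aR\mid R^2$, we have
$$V_3^2\equiv c^2\equiv V_1V_2\pmod{aR}.$$
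If $l=|2y_3-y_1-y_2|$ is nonzero, the claim with $D=a$ gives $a\le l<2Z$. If $l=0$, then $|V_3|$ lies between $|c-R|$ and $c+R$. In that case $|c-R|=S=2$ and $aR\le |U_3|\le 2c+R\le 3R+4$, so $a=3<2Z$.

Now (4) gives $b,s\le S\le 2Z$, $r\le R/a\le (4Z+1)/3\le 2Z$, and $B\le 2Z^2$. At least one of the three solutions has both $|U_i|\le RA$ and $|V_i|\le SB$, so
$$c\le RA+SB\le (2Z^2+1)Z+2Z^2(Z+1)\le 6Z^3.$$
Finally, $R\ge 3$ forces $B>1$ in (3), so we may take $b^g=B$. We take $a^h=A$ if $A>1$, and $h=1$ if $A=1$, in which case $b=2$.
\end{proof}

\begin{Lemma}
Let $a\ge 2$ and $0\le n\le Z$ be integers, and let $\beta$, $w$, $c$ be nonzero integers of absolute value at most $Z^4$, with $|\beta|>1$ and $\beta\equiv 1\pmod a$. If $w\beta^n-c$ is a nonzero multiple of $a^Z$, then $Z<2^{44}$.
\end{Lemma}

\begin{proof}
Suppose $Z\ge 2^{44}$. Put $L=\lfloor Z^{1/4}\rfloor\ge 2^{11}$, $M=a^{L^4}$ and $\gamma=c/w$. Then $c\equiv w\beta^n\pmod M$. We have $(L+1)^{184}<2^L$: this holds at $L=2048$ because $2049^{184}<2^{2025}$, and the left side less than doubles when $L$ increases by $1$. Hence $Z^{46}<2^L$, and so
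$$Z^{23L^3}<\sqrt M. \eqno{(5)}$$
It follows that $n\ge 2L^2$, since otherwise $0<|w\beta^n-c|\le 2Z^{8L^2}<M$.

\medskip
{\it Step 1: an auxiliary polynomial.} Consider polynomials with integer coefficients of the shape
$$F(X,Y)=\sum_{l=0}^{L-1}F_l(X)Y^l,\qquad \deg F_l<3L^3.$$
Each has $3L^4$ coefficients. We find a nonzero such $F$, with coefficients at most $\sqrt M$ in absolute value, for which
$$F(t,\beta^t)\equiv 0\pmod M\qquad\hbox{for all integers } t\ge 0. \eqno{(6)}$$

Since $a\mid\beta^l-1$, the binomial theorem gives
$$\beta^{lt}\equiv\sum_{k=0}^{L^4-1}\binom{t}{k}(\beta^l-1)^k\pmod M.$$
So, for every $F$, the sequence $F(t,\beta^t)$ agrees modulo $M$ with an integer-valued polynomial in $t$ of degree less than $T=L^4+3L^3$. Its $T$-th difference therefore vanishes modulo $M$, and it is enough to arrange (6) for $0\le t<T$. These $T$ values have $M^T\le M^{3L^4/2}$ possible lists of residues, while more than $M^{3L^4/2}$ polynomials $F$ have all their coefficients in $[0,\sqrt M\,]$. Two of these polynomials give the same list, and their difference is the required $F$.

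\medskip
{\it Step 2: $F$ has many zeros.} We show that
$$F(i+jn,\ \beta^i\gamma^j)=0\qquad (0\le i,j<2L^2). \eqno{(7)}$$
Put $t=i+jn$, so that $0\le t\le 2\sqrt Z\,(Z+1)\le Z^2$, and consider the integer
$$I=w^{jL}F(t,\beta^i\gamma^j)=\sum_{l=0}^{L-1}F_l(t)\,\beta^{il}\,c^{jl}w^{j(L-l)}.$$
Replacing $c$ by $w\beta^n$ shows that $I\equiv w^{jL}F(t,\beta^t)\equiv 0\pmod M$. On the other hand, the powers of $t$ that occur are at most $Z^{6L^3}$, and each of $|\beta^{il}|$ and $|c^{jl}w^{j(L-l)}|$ is at most $Z^{8L^3}$. So, by (5),
$$|I|\le 3L^4\sqrt M\,Z^{22L^3}\le \sqrt M\,Z^{23L^3}<M.$$
Hence $I=0$, which proves (7).

\medskip
{\it Step 3: there are too many zeros.} Let $l_1<\dots<l_m$ be the indices $l$ with $F_l\ne0$, so that $1\le m\le L$, and put
$$W(X)=\det\Bigl(\beta^{h l_k}F_{l_k}(X+h)\Bigr)_{0\le h<m,\ 1\le k\le m}.$$
Let $d=\sum_k\deg F_{l_k}<3L^4$. Then $\deg W\le d$. The coefficient of $X^d$ in $W$ is the product of the leading coefficients of the $F_{l_k}$, times the Vandermonde determinant of the distinct numbers $\beta^{l_k}$. So $W\ne 0$.

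Now let $0\le i\le 2L^2-L$ and $0\le j<2L^2$. Evaluate the matrix at $X=i+jn$ and apply it to the nonzero column vector with entries $(\beta^i\gamma^j)^{l_k}$. Entry $h$ of the result is $F(i+h+jn,\ \beta^{i+h}\gamma^j)$, which is zero by (7). Thus $W(i+jn)=0$. Because $n\ge 2L^2$, the numbers $i+jn$ are distinct, and there are $2L^2(2L^2-L+1)>3L^4>d$ of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take any solution together with two others, and let $Z$ be the largest of their six exponents. By Lemma~1 it suffices to show that $Z<2^{44}$, so we may suppose $Z\ge 6$. By symmetry we may also suppose that one of the three solutions is $(U,V)=(\pm ra^Z,\pm sb^y)$, with $y\le Z$.

Take $g$ from Lemma~1, and choose the sign of $\beta=\pm b^g$ so that $\beta\equiv1\pmod a$. Write $y=gn+k$ with $0\le k<g$. Then $0\le n\le Z$ and $V=w\beta^n$, where $w=\pm sb^k$. By Lemma~1,
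$$1<|\beta|\le 2Z^2,\qquad |w|\le 4Z^3,\qquad c\le 6Z^3,$$
and each of these bounds is at most $Z^4$. Since $w\beta^n-c=-U$ is a nonzero multiple of $a^Z$, Lemma~2 gives $Z<2^{44}$.

Thus, whenever $N\ge 3$, the numbers $a$, $b$, $r$, $s$ and the exponents of every solution are less than $2^{45}$, and $c<6\cdot 2^{132}$. A search through this finite range finds all such cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. A. Bennett, On some exponential equations of S. S. Pillai, {\it Canad. J. Math.} {\bf 53} (2001), 897--922.

\bibitem{Bu} Y. Bugeaud, Linear forms in two $m$-adic logarithms and applications to Diophantine problems, {\it Compositio Math.} {\bf 132} (2002), 137--158.

\bibitem{BL} Y. Bugeaud and M. Laurent, Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques, {\it J. Number Theory} {\bf 61} (1996), 311--342.

\bibitem{HT} B. He and A. Togb\'e, On the number of solutions of the exponential Diophantine equation $ax^m-by^n=c$, {\it Bull. Aust. Math. Soc.} {\bf 81} (2010), 177--185.

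\bibitem{LMN} M. Laurent, M. Mignotte and Y. Nesterenko, Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation, {\it J. Number Theory} {\bf 55} (1995), 285--321.

\bibitem{Le} M. Le, A note on the Diophantine equation $ax^m-by^n=k$, {\it Indag. Math. (N.S.)} {\bf 3} (1992), 185--191.

\bibitem{Ma} E. M. Matveev, An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers, II, {\it Izv. Math.} {\bf 64} (2000), 1217--1269.

\bibitem{MW} M. Mignotte and M. Waldschmidt, Linear forms in two logarithms and Schneider's method (III), {\it Ann. Fac. Sci. Toulouse} (5) {\bf S10} (1989), 43--75.

\bibitem{Sc} R. Scott, On the equations $p^x-b^y=c$ and $a^x+b^y=c^z$, {\it J. Number Theory} {\bf 44} (1993), 153--165.

\bibitem{SS1} R. Scott and R. Styer, On the generalized Pillai equation $\pm a^x\pm b^y=c$, {\it J. Number Theory} {\bf 118} (2006), 236--265.

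\bibitem{SS2} R. Scott and R. Styer, The generalized Pillai equation $\pm ra^x\pm sb^y=c$, {\it J. Number Theory} {\bf 131} (2011), 1037--1047; arXiv:1102.4834.

\bibitem{SS3} R. Scott and R. Styer, The number of solutions to the generalized Pillai equation $\pm ra^x\pm sb^y=c$, {\it J. Th\'eor. Nombres Bordeaux} {\bf 25} (2013), 179--210.

\bibitem{SS4} R. Scott and R. Styer, Handling a large bound for a problem on the generalized Pillai equation $\pm ra^x\pm sb^y=c$, {\it Integers} {\bf 14} (2014), \#A49.

\bibitem{Sh} T. N. Shorey, On the equation $ax^m-by^n=k$, {\it Indag. Math.} {\bf 48} (1986), 353--358.

\end{thebibliography}

\end{document}
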